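\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Dispersion Generalized Benjamin-Ono Equation]{Global space-time bounds for the defocusing $k$-dispersion generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the defocusing $k$-dispersion generalized Benjamin-Ono equation for $2\le k<4$. This range contains the modified Benjamin-Ono equation and all the $L^2$-critical equations of the family. We prove that solutions in the energy space obey a global space-time bound and tend to zero in $L^r$, $2<r<\infty$. We also show that their mass has a limiting distribution of velocities, which is tied to the frequency by the linear group velocity. Neither smallness nor spatial decay of the data is assumed.
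\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of large solutions of the initial value problem (IVP) for the defocusing $k$-dispersion generalized Benjamin-Ono (DGBO) equation
\begin{equation}\label{DGBO}
\begin{cases}
\partial_t u-D^{\beta}\partial_x u-\partial_x(|u|^{k}u)=0,\quad x,t\in\R,\quad 1\le\beta<2,\quad k\ge2,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $u$ is real-valued and $D^\beta$ is the Fourier multiplier with symbol $|\xi|^\beta$. For $\beta=1$, $k=2$ this is the defocusing modified Benjamin-Ono (mBO) equation. For $k=2\beta$ it is the defocusing form of the $L^2$-critical equation of Kenig, Martel and Robbiano \cite{KMR}. The flow preserves
\begin{equation}\label{ME}
M(u)=\int_\R u^2\,dx,\qquad
E(u)=\frac12\int_\R|D^{\beta/2}u|^2\,dx+\frac1{k+2}\int_\R|u|^{k+2}\,dx .
\end{equation}

With the opposite sign of the nonlinearity and $k>2\beta$, Farah, Linares and Pastor \cite{FLP} deduced a bound in the energy space $H^{\beta/2}(\R)$ from the conservation laws, for data below the ground state. For \eqref{DGBO} this bound holds for all data. In either case it does not tell whether the solution disperses.

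The work on this question starts with a monotonicity formula of Tao \cite{Ta} for the defocusing generalized Korteweg-de Vries (KdV) equation, according to which the center of energy moves faster than the center of mass. It led to large data scattering for that equation in the critical case (Dodson \cite{Do}) and in the supercritical case (Farah, Linares, Pastor and Visciglia \cite{FLPV}). Kim and Kwon \cite{KK} found the corresponding formula for $\beta=1$ and proved scattering in $H^{1/2}(\R)$ for even $k>4$. Recently, Campos, Linares and Santos \cite{CLS} obtained large data scattering for the dispersion generalized equation. These results use concentration-compactness, and thus rest on a scattering theory for small data.

Here we are interested in the powers $k<4$, for which we know of no such theory in the energy space. When $k=2$ the nonlinearity is of long range: even small localized solutions of the mBO equation need a logarithmic phase correction (see \cite{HN}). More generally, wave packets for \eqref{DGBO} formally obey the one-dimensional Schr\"odinger equation with nonlinearity $|v|^kv$, which is mass-subcritical exactly when $k<4$. For that equation dispersion of finite energy solutions is expressed by the interaction Morawetz estimates of \cite{CGT} and \cite{PV}. Ifrim and Tataru \cite{IT} obtained bounds of this kind for small nonlocalized solutions of a class of defocusing cubic Schr\"odinger flows, and conjectured that this is a general feature of one-dimensional defocusing cubic models. We are not aware of a global space-time estimate in the energy space for \eqref{DGBO} with $k<4$, even for small data.

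We call $u$ a \emph{regular solution} on a compact interval $I$ if it solves the equation and belongs to $C(I;H^3)\cap C^1(I;L^2)$. We call $u\in C(\R;H^{\beta/2})$ a \emph{finite energy solution} if on every compact interval $I$ it is a limit of regular solutions in $C(I;H^{\beta/2})$. Both kinds of solutions conserve \eqref{ME}. We measure concentration by
\[
\mu(t)=\sup_{y\in\R}\int_\R\frac{u^2(x,t)}{1+(x-y)^2}\,dx .
\]

Our main result is the following.

\begin{theorem}\label{main}
Let $1\le\beta<2$, $2\le k<4$, and put
\[
\sigma=\frac{8+7k}{4-k},\qquad q_0=2\sigma+2+\frac k2 .
\]
For every $A>0$ there is $C>0$ such that each finite energy solution of \eqref{DGBO} with $\|u_0\|_{H^{\beta/2}}\le A$ satisfies
\begin{equation}\label{weak}
\big|\{t\in\R:\ \mu(t)>\eps\}\big|\le C\eps^{-q_0},\qquad 0<\eps\le1 .
\end{equation}
Moreover,
\begin{equation}\label{st}
\|u\|_{L^q_t(\R;L^r_x(\R))}\le C(A,\beta,k,q,r),\qquad 3\le r<\infty,\quad q>2rq_0,
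\end{equation}
and
\begin{equation}\label{decay}
\lim_{t\to\pm\infty}\|u(t)\|_{L^r}=0,\qquad 2<r<\infty .
\end{equation}
If $\beta>1$, then \eqref{decay} also holds for $r=\infty$.
\end{theorem}

The next result describes where the mass goes. We use the unitary Fourier transform.

\begin{theorem}\label{velocity}
Under the hypotheses of Theorem \ref{main} there is a unique even nonnegative measure $\nu_+$ on $\R$ such that, for every bounded continuous function $\varphi$,
\begin{equation}\label{pos}
\lim_{t\to+\infty}\int_\R\varphi\Big(\frac xt\Big)u^2(x,t)\,dx=\int_\R\varphi\big(-(\beta+1)|\xi|^\beta\big)\,d\nu_+(\xi)
\end{equation}
and
\begin{equation}\label{freq}
\lim_{T\to+\infty}\frac1T\int_0^T\Big|\int_\R\varphi(\xi)|\widehat u(\xi,t)|^2\,d\xi-\int_\R\varphi\,d\nu_+\Big|\,dt=0 .
\end{equation}
It satisfies $\nu_+(\R)=M(u_0)$ and $\int|\xi|^\beta d\nu_+\le2E(u_0)$.
\end{theorem}

Negative times are covered by the symmetry $u(x,t)\mapsto u(-x,-t)$.

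The IVP \eqref{DGBO} is known to be well-posed in $H^{\beta/2}(\R)$, with continuous dependence on the data and persistence of higher regularity, in the following cases: $k=2$, $\beta=1$ (Kenig and Takaoka \cite{KT}); $k=2$, $1<\beta<2$ (Guo \cite{Gu}); and $k=2\beta$, $1<\beta<2$ (\cite[Theorem 1]{KMR} and the remark after its proof). These solutions are global by \eqref{ME}, and approximating the data shows that they are finite energy solutions. We therefore have

\begin{corollary}\label{cor}
Let $1\le\beta<2$, and let $k=2$ or $k=2\beta$. Then Theorems \ref{main} and \ref{velocity} apply to the solution of \eqref{DGBO} for every real $u_0\in H^{\beta/2}(\R)$. In particular, every $H^{1/2}$-solution of the defocusing mBO equation belongs to $L^q_t(\R;L^4_x(\R))$ for $q>200$, and its potential energy tends to zero as $t\to\pm\infty$.
\end{corollary}

Let us describe the proof. We localize the monotonicity formula of \cite{Ta} and \cite{KK} to windows of size $R$ by means of an interaction functional with a time-dependent radius, as is done in \cite{Do}. Time-dependent Morawetz weights in one dimension go back to Nakanishi \cite{Na}. We then need two further facts. First, all the localization errors can be made quadratic in $R^{-1}$ and $R'$, despite the nonlocal dispersion. As a result, shrinking the radius to a value $R_0$ and letting it grow back costs only $O(R_0^{-1})$, however long we wait before doing it again. Second, when $k<4$ each concentration of the solution lowers the functional by at least $KR_0^{-1}$, with $K$ as large as we wish. Since the functional is bounded, this limits the number of concentrations. No Strichartz estimate or small data theory is used. Theorem \ref{velocity} then follows by adapting the propagation estimates of Graf \cite{Gr} and Derezi\'nski \cite{De} from linear scattering theory.

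\begin{remark}
The exponent $q_0$ is surely not optimal. We do not prove scattering or modified scattering, nor that $\nu_+$ is absolutely continuous or carries all the energy. The defocusing sign is essential to our argument, and we do not decide whether the focusing solutions of \cite{FLP} scatter.
\end{remark}

The plan of the paper is as follows. Section 2 contains the localized forms of the conservation laws. Theorem \ref{main} is proved in Section 3 and Theorem \ref{velocity} in Section 4.

\section{Local conservation laws}

We fix $\beta$, $k$ and $A$, and consider nonzero solutions with $\|u_0\|_{H^{\beta/2}}\le A$. Positive constants $c$, $C$ may depend on $\beta$, $k$, $A$ and on the fixed weight functions in use, but never on the time interval. We write
\[
\la z\ra=(1+z^2)^{1/2},\qquad \omega(z)=\la z\ra^{-2},\qquad f=|u|^ku,\qquad e=\frac12uD^\beta u+\frac1{k+2}uf .
\]
Note that $|\omega'|\le\omega$ and $z^2\omega\le1$. By \eqref{ME} we have $\|u(t)\|_{H^{\beta/2}}\le C$. Since bounded Lipschitz functions are multipliers on $H^{\beta/2}$,
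\begin{equation}\label{lip}
\Big|\int\chi\,uD^\beta u\,dx\Big|+\Big|\int\chi\,e\,dx\Big|\le C\|\chi\|_{W^{1,\infty}} .
\end{equation}

Recall that, for some $c_\beta>0$,
\begin{equation}\label{sing}
D^\beta u(x)=-c_\beta\,\mathrm{p.v.}\!\int\frac{\delta_hu(x)}{|h|^{1+\beta}}\,dh,\qquad \delta_hu(x)=u(x+h)-u(x).
\end{equation}
It follows that $F'(u)D^\beta u\ge D^\beta F(u)$ for convex $F$, which is the inequality of \cite{CC}. Hence, if $u\in H^3$ and $\chi\ge0$ is smooth with bounded derivatives of order at most two,
\begin{equation}\label{CC}
\int\chi\,|u|^{m-2}u\,D^\beta u\,dx\ge\frac1m\int(D^\beta\chi)\,|u|^m\,dx,\qquad m\ge2 .
\end{equation}

Let $\mathcal W$ be the class of smooth real functions $\psi$ with $|\psi^{(j)}(z)|\le C\la z\ra^{-1-j}$ for $j=1,2,3$. Such functions are bounded, and $\mathcal W$ contains $\arctan$ and $\omega$. Given $\psi\in\mathcal W$, $R\ge1$ and $y\in\R$, we set
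\[
z=\frac{x-y}R,\qquad \mathcal Eu=R\,\partial_x\big[D^\beta,\psi(z)\big]u-\beta\,\psi'(z)D^\beta u .
\]

\begin{lemma}\label{comm}
For $\psi\in\mathcal W$, $R\ge1$ and $y\in\R$ the following estimates hold.
\begin{itemize}
\item[(i)] $|D_x^\beta(\psi'(z))|\le CR^{-\beta}\omega(z)$.
\item[(ii)] $\|\la z\ra^{3/2}\mathcal Eu\|_{L^2}\le CR^{-1}\|u\|_{H^{\beta/2}}$ for all $u\in H^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $R=1$ and $y=0$. For (i) we use \eqref{sing}, with Taylor's formula when $|h|\le1$ and with $\omega*\omega\le C\omega$ when $|h|\ge1$.

For (ii) we may assume that $u$ is a Schwartz function. By \eqref{sing},
\[
\partial_x[D^\beta,\psi]u=-c_\beta\,\mathrm{p.v.}\!\int\frac{(\delta_h\psi')(x)\,u(x+h)+(\delta_h\psi)(x)\,\partial_h(\delta_hu)(x)}{|h|^{1+\beta}}\,dh .
\]
We integrate the second term by parts in $h$. The two boundary terms at $|h|=\eta$ add up to $O(\eta^{2-\beta})$ and disappear as $\eta\to0$. This gives
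\[
\mathcal Eu=(D^\beta\psi')u-(1+\beta)c_\beta\int\frac{\theta(x,h)\,\delta_hu(x)}{|h|^{1+\beta}}\,dh,
\qquad\theta(x,h)=\frac{\delta_h\psi(x)}h-\psi'(x).
\]
The first term is controlled by (i). If $|h|\ge1$, then
\[
|\theta|\le C\la x\ra^{-2}+C|h|^{-1}\mathbf 1_{\{|h|\ge|x|/2\}},
\]
so that $\la x\ra^{3/2}|\theta|\le C|h|^{1/2}$. If $|h|\le1$, then $|\theta-\frac h2\psi''(x)|\le Ch^2\la x\ra^{-4}$. Since $1\le\beta<2$, Minkowski's inequality bounds both of these contributions by $C\|u\|_{L^2}$. What remains is $\psi''$ times a Fourier multiplier, whose symbol is a constant multiple of
\[
\int_0^1\frac{\sin(h\xi)}{h^\beta}\,dh=O(|\xi|^{\beta-1}).
\]
Thus $\|\la x\ra^{3/2}\mathcal Eu\|_{L^2}\le C(\|u\|_{L^2}+\|D^{\beta-1}u\|_{L^2})$.

Scaling and translating, we get (i) in general, and also
\[
\|\la z\ra^{3/2}\mathcal Eu\|_{L^2}\le C\big(R^{-\beta}\|u\|_{L^2}+R^{-1}\|D^{\beta-1}u\|_{L^2}\big).
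\]
This implies (ii), because $0\le\beta-1\le\beta/2$.
\end{proof}

\begin{lemma}\label{laws}
Let $u$ be a regular solution and let $\psi\in\mathcal W$. Let $R\ge1$, $y$ and $n$ be real constants, and put
\[
g=D^\beta u-nu,\qquad s=e-\frac n2u^2=\frac12ug+\frac1{k+2}uf .
\]
Then
\begin{equation}\label{mass}
R\frac d{dt}\int\psi(z)u^2=-\int\psi'(z)\Big((\beta+1)uD^\beta u+\frac{2k+2}{k+2}uf\Big)-\int u\,\mathcal Eu
\end{equation}
and
\begin{equation}\label{energy}
2R\frac d{dt}\int\psi(z)s=-\int\psi'(z)\Big((g+f)^2+\beta(g+f)D^\beta u+2ns\Big)-\int(g+f)\,\mathcal Eu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(x)=\psi(z)$. The operator $\partial_xD^\beta$ is antisymmetric, so
\[
2\int\chi u\,\partial_xD^\beta u=-\int u\,[\partial_xD^\beta,\chi]u=-\int u\big(\partial_x[D^\beta,\chi]u+\chi'D^\beta u\big).
\]
Together with $2u\,\partial_xf=\frac{2k+2}{k+2}\partial_x(uf)$, this yields \eqref{mass}.

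Next, put $v=g+f$. The $L^2$-gradient of the functional $u\mapsto\int\chi s$ is $\chi v+\frac12[D^\beta,\chi]u$, and the equation reads $\partial_tu=\partial_xv+n\partial_xu$. The term $n\partial_xu$ generates translations and contributes $-n\int\chi's$. The term $\partial_xv$ contributes
\[
-\frac12\int\chi'v^2-\frac12\int v\,\partial_x[D^\beta,\chi]u .
\]
Multiplying by $2R$ we obtain \eqref{energy}.
\end{proof}

From \eqref{mass}, \eqref{lip} and Lemma \ref{comm} we see that
\begin{equation}\label{speed}
\Big|\int\omega(z)u^2(x,t)\,dx-\int\omega(z)u^2(x,t')\,dx\Big|\le\frac CR|t-t'| .
\end{equation}
By approximation, this also holds for finite energy solutions.

\section{Global bounds in the energy space}

Let $u$ be a regular solution. For $R\ge1$ and $y\in\R$ we use the weighted inner product
\[
(v,w)_y=\int\omega\Big(\frac{x-y}R\Big)vw\,dx,\qquad\|v\|_y^2=(v,v)_y,
\]
and we define
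\[
M_y=\|u\|_y^2,\qquad b_y=(f,u)_y,\qquad E_y=\frac12(D^\beta u,u)_y+\frac{b_y}{k+2},\qquad n_y=\frac{2E_y}{M_y}.
\]
We denote by $g_y$ and $s_y$ the functions of Lemma \ref{laws} with $n=n_y$. This value of $n$ is chosen so that
\begin{equation}\label{zero}
\int\omega(z)s_y\,dx=0,\qquad\text{that is,}\qquad(g_y,u)_y=-\frac2{k+2}\,b_y .
\end{equation}
Observe that $0<M_y\le C$, $|E_y|\le C$ and $\int M_y\,dy=\pi RM(u_0)$. Moreover, \eqref{CC} and Lemma \ref{comm}-(i) with $\psi=\arctan$ give
\begin{equation}\label{signs}
(D^\beta u,u)_y\ge-CR^{-1}M_y,\qquad(D^\beta u,f)_y\ge-CR^{-1}b_y .
\end{equation}
The quantity that we shall control is
\[
\mathcal T_y=M_y\big(\|g_y\|_y^2+\|f\|_y^2\big)+E_y^+\,b_y\ge0,\qquad E_y^+=\max(E_y,0).
\]

\begin{proposition}\label{inter}
There is $C_0>0$ such that, for every regular solution on an interval $I$ and every Lipschitz function $R:I\to[1,\infty)$,
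\begin{equation}\label{IM}
\int_I\frac1{R^2}\int_\R\mathcal T_y\,dy\,dt\le C_0+C_0\int_I\Big(\frac1{R^3}+\frac{(R')^2}R\Big)dt .
\end{equation}
Here $\mathcal T_y$ is computed at time $t$ with the radius $R(t)$.
\end{proposition}

\begin{proof}
Let $\Phi=\omega*\arctan$, which is odd and bounded, and set
\[
V=\iint\Phi\Big(\frac{x'-x}R\Big)u^2(x)\,e(x')\,dx\,dx' .
\]
With $m_y=\int\arctan(z)u^2\,dx$ and $h_y=\int\arctan(z)e\,dx$, Fubini's theorem gives
\begin{equation}\label{two}
V=\frac1R\int M_yh_y\,dy=-\frac1R\int E_ym_y\,dy .
\end{equation}
In particular $|V|\le C$, by \eqref{lip}.

We first differentiate in time with $R$ frozen. We use the first expression in \eqref{two} when the derivative falls on $e$, and the second when it falls on $u^2$. This gives
\[
\partial_tV=\frac1R\int\big(M_y\partial_th_y-E_y\partial_tm_y\big)\,dy
=\frac1R\int M_y\Big(\partial_th_y-\frac{n_y}2\partial_tm_y\Big)dy .
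\]
At each fixed $(y,t)$ the last bracket is given by \eqref{energy}, with $\psi=\arctan$ and with the constant $n$ equal to $n_y(t)$. The term containing $2ns$ vanishes by \eqref{zero}.

To differentiate in $R$, note that for $z'=(x'-y)/R$ and $\zeta=(x'-x)/R$,
\[
\zeta\Phi'(\zeta)=\frac1R\int(z'-z)\,\omega(z)\omega(z')\,dy .
\]
Therefore $\partial_RV=-R^{-2}\int M_y\int z\omega(z)s_y\,dx\,dy$. Altogether, for almost every $t$,
\begin{equation}\label{dV}
-2R^2\frac{dV}{dt}=\int M_y\Big(P_y+\int(g_y+f)\,\mathcal Eu\,dx+2R'\int z\omega(z)s_y\,dx\Big)dy,
\end{equation}
where $P_y=\|g_y+f\|_y^2+\beta(g_y+f,D^\beta u)_y$.

Inserting $D^\beta u=g_y+n_yu$ and using \eqref{zero}, we find
\[
P_y=(1+\beta)\|g_y\|_y^2+(2+\beta)(g_y,f)_y+\|f\|_y^2+\frac{\beta k}{k+2}\,n_yb_y .
\]
By \eqref{signs}, $(g_y,f)_y\ge-n_yb_y-CR^{-1}b_y$. We apply this to the part $\frac\beta3(g_y,f)_y$ of the cross term and obtain
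\[
P_y\ge(1+\beta)\|g_y\|_y^2+\Big(2+\frac{2\beta}3\Big)(g_y,f)_y+\|f\|_y^2
+\beta\Big(\frac k{k+2}-\frac13\Big)n_yb_y-\frac CR\,b_y .
\]
The first three terms form a positive definite quadratic form, since $(2+\frac{2\beta}3)^2<4(1+\beta)$ for $0<\beta<3$. The coefficient of $n_yb_y$ is positive, and $n_y\ge-CR^{-1}$ by \eqref{signs}. Finally $b_y\le C\|f\|_y$. Hence
\[
P_y\ge c\big(\|g_y\|_y^2+\|f\|_y^2+n_y^+b_y\big)-CR^{-1}\|f\|_y .
\]

For the other two terms in \eqref{dV}, Lemma \ref{comm}-(ii) and the inequality $z^2\omega\le1$ give
\[
\Big|\int(g_y+f)\,\mathcal Eu\,dx\Big|+\Big|2R'\int z\omega(z)s_y\,dx\Big|\le C\big(R^{-1}+|R'|\big)\big(\|g_y\|_y+\|f\|_y\big).
\]
Every error thus contains a factor $\|g_y\|_y$ or $\|f\|_y$, and Young's inequality yields
\[
-R^2\frac{dV}{dt}\ge c\int\mathcal T_y\,dy-C\big(R^{-2}+(R')^2\big)\int M_y\,dy .
\]
Since $\int M_y\,dy\le CR$ and $|V|\le C$, we obtain \eqref{IM} by integrating over $I$.
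\end{proof}

Next we bound the left-hand side of \eqref{IM} from below after a time of concentration. Suppose that $\mathcal T_y$ has a bounded time integral. Then in time $S$ a lump of mass can spread only over a length of order $S^{1/2}$. Its potential energy stays at least of order $S^{-k/4}$, and the time integral of this is large when $k<4$.

\begin{lemma}\label{cost}
For every $K\ge1$ there is $\Lambda\ge1$ with the following property. Let $0<\eps\le1$ and
\begin{equation}\label{SR}
S=\Lambda\eps^{-\sigma},\qquad R_0=\Lambda S\eps^{-2-k/2}.
\end{equation}
Let $u$ be a regular solution on $[t_0,t_0+S]$ such that $\int\omega(x-x_0)u^2(x,t_0)\,dx\ge\eps$. Then, with the constant radius $R=R_0$,
\[
\int_{t_0}^{t_0+S}\mathcal T_y\,dt\ge K\qquad\text{whenever }|y-x_0|\le R_0 .
\]
\end{lemma}

\begin{proof}
We may take $t_0=x_0=0$. Fix $|y|\le R_0$ and suppose that $\int_0^S\mathcal T_y\,dt<K$. In this proof the constants $c$, $C$ do not depend on $K$, $\Lambda$ or $\eps$.

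\emph{Step 1: the mass stays together.} Let $\lambda\ge1$ be a constant to be fixed, and put
\[
L=\lambda(KS\eps^{-3})^{1/2},\qquad X(t)=-(\beta+1)\int_0^tn_y\,dt',\qquad
m(t)=\int\omega\Big(\frac{x-X(t)}L\Big)u^2\,dx .
\]
If $\Lambda\ge\lambda K$, then $1\le L\le R_0$. In particular $m(0)\ge\eps$. Let $[0,S']\subset[0,S]$ be the largest interval on which $m\ge\eps/2$ and $|X|\le R_0$. On this interval
\begin{equation}\label{compare}
\omega\Big(\frac{x-X}L\Big)\le C\omega\Big(\frac{x-y}{R_0}\Big).
\end{equation}
Therefore $M_y\ge c\eps$, and it follows that
\begin{equation}\label{small}
|n_y|+n_y^2M_y\le\frac C\eps,\qquad\int_0^{S'}\big(\|g_y\|_y^2+\|f\|_y^2\big)\,dt\le\frac{CK}\eps .
\end{equation}
In particular $|X|\le CS/\eps\le R_0/2$ if $\Lambda$ is large.

We now apply \eqref{mass} with $\psi=\omega$, radius $L$ and center $X(t)$. By the choice of $X$ we have $X'u^2+(\beta+1)uD^\beta u=(\beta+1)ug_y$, and so
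\[
Lm'=-\int\omega'\Big(\frac{x-X}L\Big)\Big((\beta+1)ug_y+\frac{2k+2}{k+2}uf\Big)dx-\int u\,\mathcal Eu\,dx .
\]
By \eqref{compare} and Lemma \ref{comm}-(ii),
\[
|m'|\le CL^{-1}\big(\|g_y\|_y+\|f\|_y\big)+CL^{-2}.
\]
Using \eqref{small} and the Cauchy-Schwarz inequality, we get for $t\le S'$
\[
|m(t)-m(0)|\le\frac CL\Big(\frac{KS}\eps\Big)^{1/2}+\frac{CS}{L^2}\le\frac{C\eps}\lambda .
\]
We fix $\lambda$, independently of $K$, $\Lambda$ and $\eps$, so that the last quantity is at most $\eps/4$. By continuity, $S'=S$. H\"older's inequality and \eqref{compare} now give
\begin{equation}\label{blow}
b_y(t)\ge c\,\eps^{1+k/2}L^{-k/2},\qquad0\le t\le S .
\end{equation}

\emph{Step 2: the energy stays in the window.} At $t=0$ the same use of H\"older's inequality, with $1$ in place of $L$, gives $b_y(0)\ge c\eps^{1+k/2}$. Hence, by \eqref{signs},
\[
E_y(0)\ge c\eps^{1+k/2}-CR_0^{-1}.
\]
We apply \eqref{energy} with $\psi=\omega$ and $n=0$. By Lemma \ref{comm}-(ii) and \eqref{small},
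\[
\Big|\frac{dE_y}{dt}\Big|\le\frac C{R_0}\big(\|D^\beta u\|_y^2+\|f\|_y^2+1\big)
\le\frac C{R_0}\Big(\|g_y\|_y^2+\|f\|_y^2+\frac1\eps\Big).
\]
Since $K\le\Lambda\le S$, the total variation of $E_y$ on $[0,S]$ is at most
\[
\frac{CS}{\eps R_0}=\frac C\Lambda\,\eps^{1+k/2}.
\]
Thus, for $\Lambda$ large, $E_y(t)\ge c\eps^{1+k/2}$ on $[0,S]$.

\emph{Step 3: conclusion.} Combining Step 2 with \eqref{blow}, we find
\[
K>\int_0^SE_y^+b_y\,dt\ge cS\eps^{2+k}L^{-k/2}
=cK^{-k/4}S^{1-k/4}\eps^{2+7k/4}=cK^{-k/4}\Lambda^{1-k/4}.
\]
The last equality holds because $\sigma(1-k/4)=2+7k/4$. As $k<4$, this is a contradiction when $\Lambda$ is large in terms of $K$.
\end{proof}

We can now count the times of concentration.

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_0$ be as in Proposition \ref{inter}, and take $K=4C_0+1$. Let $\Lambda$, $S$ and $R_0$ be given by Lemma \ref{cost}.

Consider first a regular solution on $I=[T_0,T_1]$. In the set
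\[
\Omega=\{t\in[T_0,T_1-S]:\ \mu(t)>\eps\}
\]
choose a maximal family $t_1,\dots,t_J$ with mutual distances at least $S$. Then $|\Omega|\le2SJ$, and the intervals $I_j=[t_j,t_j+S]\subset I$ have disjoint interiors. If $J\ge1$, we apply Proposition \ref{inter} with
\[
R(t)=\Big(R_0^2+\operatorname{dist}\big(t,\textstyle\bigcup_jI_j\big)\Big)^{1/2}.
\]
This function equals $R_0$ on each $I_j$ and satisfies $|R'|\le1/(2R)$. Since $1\le S\le R_0$,
\[
\int_I\Big(\frac1{R^3}+\frac{(R')^2}R\Big)dt
\le\frac54J\Big(\frac S{R_0^3}+2\int_0^\infty\frac{d\tau}{(R_0^2+\tau)^{3/2}}\Big)\le\frac{7J}{R_0}.
\]
On the other hand, Lemma \ref{cost} applies on each $I_j$ for an interval of values of $y$ of length $2R_0$. So the left-hand side of \eqref{IM} is at least $2JK/R_0$. Thus
\[
\frac{2JK}{R_0}\le C_0+\frac{7C_0J}{R_0},
\]
and $J\le C_0R_0$ by the choice of $K$. We conclude from \eqref{SR} that
\[
\big|\{t\in I:\ \mu(t)>\eps\}\big|\le S+2C_0SR_0\le C\eps^{-q_0}.
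\]
The constant is independent of $I$, and $\mu$ depends continuously on $u(t)\in L^2$. Approximating on compact intervals and letting these exhaust $\R$, we obtain \eqref{weak} for finite energy solutions.

Since $\mu$ is bounded, \eqref{weak} implies that $\mu\in L^p(\R)$ for $p>q_0$. By \eqref{speed} with $R=1$, the function $\mu$ is Lipschitz. Hence $\mu(t)\to0$ as $t\to\pm\infty$.

Finally, let $3\le r<\infty$ and $B_j=[j,j+1]$ for $j\in\mathbb Z$. Sobolev's embedding on each $B_j$, written with the Gagliardo seminorm, gives $\sum_j\|u\|^2_{L^{2r-2}(B_j)}\le C\|u\|^2_{H^{1/2}}$. As $r-1\ge2$,
\[
\int|u|^r\,dx\le\sum_j\|u\|_{L^2(B_j)}\|u\|_{L^{2r-2}(B_j)}^{r-1}\le C\mu(t)^{1/2}.
\]
This proves \eqref{st}, and also \eqref{decay} for $r\ge3$. The remaining cases of \eqref{decay} follow by interpolation with the bounds in $L^2$ and $H^{\beta/2}$.
\end{proof}

\section{Asymptotic velocities in the energy space}

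In this section $t\ge1$, and we use the notation of Section 2 with $y=0$ and $R=t$, so that $z=x/t$. We put
\[
b(t)=\int|u|^{k+2}\,dx,\qquad\Gamma u=(\beta+1)D^\beta u+zu,\qquad H(t)=\|\la z\ra^{-3/2}\Gamma u\|_{L^2}.
\]
By Theorem \ref{main} and H\"older's inequality,
\begin{equation}\label{bint}
\lim_{t\to\infty}b(t)=0,\qquad\int_1^\infty b(t)\,\frac{dt}t<\infty .
\end{equation}
For a smooth function $G$ we define
\[
W_G(t)=\int\big(G-zG'\big)(z)\,u^2\,dx-2(\beta+1)\int G'(z)\,e\,dx .
\]

\begin{lemma}\label{graf}
Let $u$ be a finite energy solution. Then
\begin{equation}\label{prop}
\int_1^\infty H(t)^2\,\frac{dt}t<\infty,
\end{equation}
and $W_\varphi(t)$ has a limit as $t\to\infty$ for every real $\varphi\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
Let $G=\la z\ra+\delta\varphi$, with $\delta\ge0$ so small that $G''\ge\frac12\la z\ra^{-3}$. Both $G'$ and $G-zG'$ belong to $\mathcal W$, so $W_G$ is bounded by \eqref{lip}.

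Assume first that $u$ is regular. We use Lemma \ref{laws} with $n=0$, and add the terms coming from $\partial_tz=-z/t$. For $\psi\in\mathcal W$ and $w=D^\beta u+f$, this gives
\begin{align}
t\frac d{dt}\int\psi(z)u^2&=-\int\psi'(z)\Big(u\,\Gamma u+\frac{2k+2}{k+2}uf\Big)+O(t^{-1}),\label{massz}\\
2t\frac d{dt}\int\psi(z)e&=-\int\psi'(z)\big(w^2+\beta wD^\beta u+2ze\big)-\int w\,\mathcal Eu .\label{energyz}
\end{align}
Take $\psi=G-zG'$ in \eqref{massz} and $\psi=G'$ in \eqref{energyz}. The quadratic terms combine into a square, and we get
\begin{align*}
t\frac{dW_G}{dt}={}&\int G''(z)\Big((\Gamma u)^2+(\beta+1)f^2+(\beta+1)(\beta+2)fD^\beta u+\frac{2k+2\beta+4}{k+2}\,zuf\Big)\\
&+(\beta+1)\int w\,\mathcal Eu+O(t^{-1}).
\end{align*}
The term with $fD^\beta u$ is at least $-Cb(t)$, by \eqref{CC} and Lemma \ref{comm}-(i). The term with $zuf$ is $O(b(t))$, since $zG''$ is bounded. By Lemma \ref{comm}-(ii),
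\[
\Big|\int w\,\mathcal Eu\Big|\le\frac Ct\big(H+\|\la z\ra^{-3/2}f\|_{L^2}+1\big).
\]
After using Young's inequality and integrating, we obtain for $1\le t_1<t_2$
\[
W_G(t_2)-W_G(t_1)\ge\frac14\int_{t_1}^{t_2}H^2\,\frac{dt}t-C\int_{t_1}^{t_2}\Big(\frac{b(t)}t+\frac1{t^2}\Big)dt .
\]
This inequality extends to finite energy solutions by approximation and weak lower semicontinuity. In view of \eqref{bint}, it proves \eqref{prop} and the convergence of $W_G$. Subtracting the case $\delta=0$ from a case $\delta>0$, we see that $W_\varphi$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{velocity}]
We begin with the distribution of $x/t$. For real $\varphi\in C_c^\infty(\R)$, \eqref{massz} gives
\[
\frac d{dt}\Big(t\int\varphi(z)u^2\,dx\Big)=W_\varphi(t)+O\big(b(t)+t^{-1}\big).
\]
In integrated form this also holds for finite energy solutions. By \eqref{bint} and Lemma \ref{graf}, $\int\varphi(z)u^2\,dx$ converges as $t\to\infty$. Moreover, \eqref{speed} with $y=0$, $R=Nt$ and $t'=0$, together with the conservation of mass, shows that
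\begin{equation}\label{tight}
\limsup_{t\to\infty}\int_{|z|\ge N}u^2\,dx\le\frac CN,\qquad N\ge1 .
\end{equation}
Hence there is a nonnegative measure $\pi_+$ of total mass $M(u_0)$ such that
\[
\lim_{t\to\infty}\int\varphi(x/t)u^2\,dx=\int\varphi\,d\pi_+
\]
for all bounded continuous $\varphi$.

Next we compare $x/t$ with the group velocity $B=-(\beta+1)D^\beta$. Note that $\Gamma=z-B$. Fix $\zeta\in\mathbb C\setminus\R$, and put $r(z)=(z-\zeta)^{-1}$ and $\widetilde u=(B-\zeta)^{-1}u$. Then $\|\widetilde u\|_{H^{\beta/2}}\le C$, where constants may now depend on $\zeta$. Writing $u=(B-\zeta)\widetilde u$, we find
\begin{equation}\label{res}
\int r(z)u^2\,dx-\int u\,(B-\zeta)^{-1}u\,dx=\int\widetilde u\,[B,r(z)]u\,dx-\int r(z)\widetilde u\;\Gamma u\,dx .
\end{equation}
The Fourier transform of $r$ is bounded and decays exponentially, and
\[
\big||\xi|^\beta-|\eta|^\beta\big|\le C|\xi-\eta|\la\xi-\eta\ra\la\eta\ra^{\beta-1}.
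\]
Young's convolution inequality therefore shows that the first term on the right of \eqref{res} is $O(t^{-1})$.

We split the second term by means of $\chi(z/N)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$ and $N$ is large. The inner part is at most $C_NH(t)$. For the outer part, the function $(1-\chi(z/N))r(z)$ has norm $O(N^{-1})$ in $W^{1,\infty}_x$, and $zr(z)$ is bounded. So this part is at most $CN^{-1}+C\|u\|_{L^2(|z|\ge N)}$.

By \eqref{prop}, $T^{-1}\int_1^TH\,dt\to0$ as $T\to\infty$. We average the absolute value of \eqref{res} in time, let $T\to\infty$, and then let $N\to\infty$ using \eqref{tight}. This proves that
\begin{equation}\label{ces}
\lim_{T\to\infty}\frac1T\int_0^T\Big|\int\varphi\big(-(\beta+1)|\xi|^\beta\big)|\widehat u(\xi,t)|^2\,d\xi-\int\varphi\,d\pi_+\Big|\,dt=0
\end{equation}
for $\varphi=r$. As $\zeta$ varies, these functions span a dense subspace of $C_0(\R)$. So \eqref{ces} holds for all $\varphi\in C_0(\R)$.

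In particular $\pi_+$ is supported in $(-\infty,0]$. Hence it is the image of a unique even measure $\nu_+$ under the map $\xi\mapsto-(\beta+1)|\xi|^\beta$, which gives \eqref{pos} and $\nu_+(\R)=M(u_0)$. Since $|\widehat u|^2$ is even, \eqref{ces} gives \eqref{freq} for $\varphi\in C_0(\R)$. Finally,
\[
\int|\xi|^\beta|\widehat u(\xi,t)|^2\,d\xi\le2E(u_0)\qquad\text{for all }t .
\]
This extends \eqref{freq} to bounded continuous $\varphi$ and, by monotone convergence, yields $\int|\xi|^\beta d\nu_+\le2E(u_0)$. The proof is complete.
\end{proof}

\end{document}
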